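# The Krause–Zahlten conjecture on cross numbers holds at all large primes

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1991 Krause and Zahlten conjectured a formula for the largest cross number of a minimal zero-sum sequence in $\mathbb Z/n$. We show that there is an absolute constant $p_0$ such that primes $p\ge p_0$ never obstruct the conjecture. In particular, it holds for every $n$ with no prime factor below $p_0$, whatever the number, spacing and exponents of the primes. For all $n$, the formula is correct up to an absolute additive constant. The proof carries the compression method of Long and Wagner over to covering systems.

## 1. Introduction

The *cross number* of a sequence $S=(g_1,\dots,g_l)$ in $C_n=\mathbb Z/n$ is $\mathsf k(S)=\sum_i 1/\operatorname{ord}(g_i)$. Let $\mathsf k(n)$ be its maximum over zero-sum free sequences, and $\mathsf K(n)$ its maximum over minimal zero-sum sequences. Krause [8] introduced the cross number to study factorization in number fields. For $n=\prod p^{e_p}$ put
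$$\mathsf k^*(n)=\sum_{p\mid n}(1-p^{-e_p}),\qquad \mathsf K^*(n)=\mathsf k^*(n)+\frac1n .$$
If $n=n'n''$ with coprime factors, then
$$\mathsf k(n)\ge \mathsf k(n')+\mathsf k^*(n''),\qquad \mathsf k(n)+\tfrac1n\le \mathsf K(n)\le \mathsf k(n)+1. \tag{1}$$
For the first inequality, append $p-1$ copies of $n/p^j$ for each prime power $p^j\mid n''$. For the others, append or delete one term. Hence $\mathsf K(n)\ge\mathsf K^*(n)$.

**Conjecture** (Krause–Zahlten [9]). $\mathsf K(n)=\mathsf K^*(n)$ for all $n$. Consequently $\mathsf k(n)=\mathsf k^*(n)$.

### Previous results

- Krause [8] proved that $\mathsf K(p^e)=1$, and so $\mathsf k(p^e)=1-p^{-e}$. We use this below.
- Geroldinger and Schneider [4] proved the conjecture for $n=q\,p_1^{e_1}\cdots p_r^{e_r}$ with distinct primes, provided that either $r\le3$ and $p_1\cdots p_r\ne30$, or $p_i\ge i^3$ for all $i$.
- He [6] proved $\mathsf k(n)=\mathsf k^*(n)$ for "wide" $n$, whose prime factors are far apart. Kim [7] treated further families of groups.
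- For general $n$, Girard [5] proved $\mathsf k(n)\le\sum_{1<m\mid n}(P^-(m)-1)/m$, where $P^-(m)$ is the least prime factor of $m$.

The conditions in [4] and [6] force $\sum_{p\mid n}1/p$ to be bounded, and Girard's bound can exceed $\mathsf k^*(n)$ by an arbitrarily large amount. The cyclic case is recorded as open in [2], and the formula is still stated as a conjecture in [11].

### New results

**Theorem A.** There is an effective absolute constant $p_0$ with the following property. Write $n=n_0n_1$, where the primes dividing $n_0$ are below $p_0$ and those dividing $n_1$ are not. Then
$$\mathsf k(n)=\mathsf k(n_0)+\mathsf k^*(n_1),\qquad 0\le \mathsf K(n)-\mathsf K^*(n)\le \mathsf K(n_0)-\mathsf K^*(n_0).$$
In particular, the conjecture holds for every $n$ with no prime factor below $p_0$.

**Theorem B.** There is an absolute constant $C$ such that $\mathsf K(n)\le \mathsf K^*(n)+C$ for all $n$.

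**Theorem C.** The conjecture holds for every squarefree $n$ with at most 12 prime factors.

We do not prove the whole conjecture. Theorem A reduces it to integers composed of a fixed finite set of primes, but our $p_0$ is far too large for computation. By Dickson's lemma, it follows that at most finitely many counterexamples are minimal under divisibility.

### Method

Long and Wagner [10] sort $\mathbb Z/2^n$ into layers by order and move collections of terms into deeper layers. They prove their key lemma by *compression*. A stock of copies of $\pm1$, which is not itself used up, allows other terms to be replaced by simpler ones. It then suffices to study fully compressed collections.

Here the stock consists of terms of prime power order. It allows a few terms of order divisible by $p$ to be replaced by a single heavier term of order prime to $p$.

We make this replacement in a dual covering problem. That duality and the random covering bound in Lemma 5(a) are classical; they go back to van Emde Boas and Kruyswijk (see [1, 3]). Amalgamating $p$ terms of equal order is also standard [5, 6].

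## 2. Non-covering systems and compression

The *components* of an integer are the prime powers that divide it exactly. An integer $m>1$ is *pure* if it has one component, and *mixed* otherwise.

A *system* is a finite multiset $M$ of divisors of $n$. Write $a(m)$ for the multiplicity of $m$, and $w(M)=\sum_m a(m)/m$ for the *weight*. We say that $M$ *covers* $X\subseteq\mathbb Z/n$ if one can choose a residue class modulo each member so that the union contains $X$. It is *non-covering* if it does not cover $\mathbb Z/n$.

**Lemma 1.** The orders of the terms of a zero-sum free sequence form a non-covering system.

*Proof.* Let $\zeta=e^{2\pi i/n}$ and choose any residues $r_i$. Expanding $\prod_i(1-\zeta^{g_i(x-r_i)})$ shows that its average over $x\in\mathbb Z/n$ is $1$, since only the empty subsequence has sum zero. So some $x$ satisfies $x\not\equiv r_i \pmod{\operatorname{ord}(g_i)}$ for all $i$. ∎

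Let $M$ be a non-covering system satisfying

> **(R1)** $a(m)<p$ for every prime $p\mid m$.

Define the *deficits*
$$d_p=\sum_{j=1}^{e_p}\frac{p-1-a(p^j)}{p^j},\qquad D=\sum_{p\mid n}d_p .$$
If $W$ is the weight of the mixed members, then
$$w(M)=\mathsf k^*(n)-D+W. \tag{2}$$

Let $h=h_p$ be the least $j\le e_p$ with $a(p^j)<p-1$, and put $h=e_p$ if there is none. Set
$$u_p=p-a(p^h),\qquad \delta_p=u_p/p^h .$$
The *stock* $R$ consists of the members $p^j$ with $j\le h_p$, for all $p$. The powers of $p$ in the stock weigh $1-\delta_p$. Those outside it weigh $\delta_p-d_p-p^{-e_p}$. Thus $d_p<\delta_p\le p^{1-h}$.

If $d_p=0$, then $\delta_p=p^{-e_p}$. If $d_p>0$, then $u_p\ge2$ and
$$d_p\ge (u_p-1)/p^h\ge\max(p^{-h},\,\delta_p/2). \tag{3}$$

For $x\equiv\sum_{0\le i<e_p}x_ip^i \pmod{p^{e_p}}$ with digits $0\le x_i<p$, put $\theta_p(x)=\sum x_ip^{-i-1}$. The classes modulo $p^j$ are the preimages under $\theta_p$ of the intervals $[c/p^j,(c+1)/p^j)$. Define the *box*
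$$B=\{x\in\mathbb Z/n:\ \theta_p(x)<\delta_p\text{ for all }p\mid n\}.$$

**Lemma 2.** For any system $M_1$, the multiset union $R\cup M_1$ covers $\mathbb Z/n$ if and only if $M_1$ covers $B$.

*Proof.* The set $\{\theta_p\ge\delta_p\}$ consists of $p-1$ classes modulo $p^j$ for each $j<h$, together with $p-u_p$ classes modulo $p^h$. So $R$ covers the complement of $B$. This proves "if".

Conversely, take a cover by $R\cup M_1$. The classes modulo powers of $p$ form a $p$-ary tree. Descend from the root, at each level $j<h$ choosing a child not used by $R$. At level $h$ this leaves $u_p$ sibling classes disjoint from all the $p$-power classes used by $R$. A tree automorphism maps their union to $\{\theta_p<\delta_p\}$.

By the Chinese remainder theorem, these automorphisms define a permutation of $\mathbb Z/n$ that permutes the classes modulo each divisor of $n$. The images of the classes used by $M_1$ cover $B$. ∎

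**Compression.** Let $F$ be a family of members outside the stock, written as $p^{j_i}c_i$ with $j_i\ge1$ and $p\nmid c_i$. Suppose that
$$\sum_i p^{-j_i}\ge\delta_p .$$
To *compress* $F$ is to replace it by the single member $L=\operatorname{lcm}(c_i)$. The *gain* of this compression is $(1/L)/w(F)$.

**Lemma 3.** Compressing any number of pairwise disjoint families of $M$ yields a non-covering system.

*Proof.* The new system still contains $R$. By Lemma 2, it suffices to show that $F$ covers the intersection of $B$ with any class $r \bmod L$.

Starting from $0$, lay intervals of lengths $p^{-j_i}$ end to end, longest first, until they reach $\delta_p$. Each starts at a multiple of its length, so it defines a class modulo $p^{j_i}$. Intersect that class with $r\bmod c_i$. The resulting classes give the required cover. ∎

A non-covering system is *reduced* if it satisfies (R1) and

> **(R2)** $p^{-j}\le d_p$ for every component $p^j$ of a mixed member.

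For $A\ge1$, it is *$A$-compressed* if it is reduced and admits no compression of gain at least $A$. For $c>1$ prime to $p$, write
$$\alpha_p(c)=\sum_{j\ge1}a(p^jc)/p^j .$$

**Lemma 4.** (a) For every non-covering system there is a $1$-compressed system of at least the same weight.

(b) In an $A$-compressed system, $\alpha_p(c)\le 3Ad_p$.

*Proof.* (a) If (R1) fails, replace $p$ copies of $m$ by one copy of $m/p$. Otherwise, perform a compression of gain at least $1$ if there is one. Both moves keep the system non-covering, do not lower its weight, and lower the product of its members. So the process stops.

At the end, no single mixed member can be compressed. Each of its components therefore satisfies $p^{-j}<\delta_p$. This forces $d_p>0$ and $j\ge h_p$, so (3) gives (R2).

(b) We may assume $\alpha_p(c)>0$, so that $d_p>0$. If $\alpha_p(c)<\delta_p$, use (3). Otherwise take a minimal family of members $p^jc$ with $\sum p^{-j}\ge\delta_p$. By (R2), this sum is less than $\delta_p+d_p\le3d_p$. The gain exceeds $1/(3d_p)$, so $3Ad_p>1$. But $\alpha_p(c)<1$ by (R1). ∎

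**Lemma 5.** Let $M$ be reduced.

(a) If $F$ is a family of mixed members with least common multiple $L$, then
$$\sum_{m\in F}\frac{1}{m\prod_{p\mid m}\delta_p}\le\log L .$$

(b) If $|T|\ge2$, the members whose set of prime factors is $T$ weigh at most $\prod_{p\in T}4d_p$.

*Proof.* By (R2), each component $p^j$ of a mixed member $m$ has $j\ge h_p$. So $B$ meets exactly $b_m=m\prod_{p\mid m}\delta_p$ classes modulo $m$. By Lemma 2, the mixed members do not cover $B$.

(a) For each member $m$ of $F$, choose one of these $b_m$ classes uniformly and independently. A class modulo $L$ that meets $B$ stays uncovered with probability at most $\exp(-\sum 1/b_m)$. There are at most $L$ such classes, and at least one always stays uncovered. The bound follows.

(b) We may assume $d_p>0$ for all $p\in T$. The modulus $m_0=\prod_{p\in T}p^{h_p}$ occurs fewer than $b_{m_0}$ times, so it contributes at most $\prod_T2d_p$.

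Every other member in question has a component $p^j$ with $j>h_p$, and has multiplicity at most $p-1$. By (3),
$$\sum_{j>h_p}(p-1)p^{-j}\le d_p,\qquad \sum_{j\ge h_p}p^{-j}\le2d_p .$$
The total is therefore at most $(1+|T|/2)\prod_T2d_p\le\prod_T4d_p$. ∎

## 3. The main estimate

Below, $q$ ranges over prime powers. We use Mertens' estimates
$$\sum_{q\le x}\frac1q=\log\log x+\text{const}+O\Big(\frac1{\log x}\Big),\qquad \sum_{q\le x}\frac{\log q}{q}=O(\log x).$$
For sums over the integers $c$ whose components are all at most $x$, they give
$$\sum\frac1c=O(\log x),\qquad \sum\frac{\log c}{c}=O(\log^2x). \tag{4}$$
In Lemma 6 and Proposition 7, implied constants and rates of convergence depend only on $A$.

**Lemma 6.** In an $A$-compressed system, suppose that $d_p>0$ is sufficiently small in terms of $A$. Put $\ell=(\log(1/d_p))^{1/6}$. Then
$$\sum_c\frac{\alpha_p(c)}c\le\Big(\frac12+O(1/\ell)\Big)d_p ,$$
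where $c>1$ ranges over the integers prime to $p$ whose components are all at most $e^\ell$.

*Proof.* By (4), the $c$ with $\alpha_p(c)<d_p/\ell^2$ contribute $O(d_p/\ell)$. By (4) and Lemma 4(b), so do those with $\log c>\ell^3$. Since $c\ge2$, it suffices to prove that the remaining $c$ satisfy $\sum\alpha_p(c)\le d_p$.

Suppose not. Then some set of at most $\ell^2+1$ of them already has $\sum\alpha_p(c)>d_p$. Let $F$ consist of all members $p^jc$ with $j\ge1$ and $c$ in this set, together with all powers of $p$ outside the stock.

The sum $\sum p^{-j}$ over $F$ exceeds $\delta_p-p^{-e_p}$. Both it and $\delta_p$ are multiples of $p^{-e_p}$, so it is at least $\delta_p$. Thus $F$ can be compressed. We have
$$w(F)=O(\ell^2e^{-\ell^6}),\qquad L\le e^{\ell^3(\ell^2+1)} .$$
For large $\ell$ the gain exceeds $A$, a contradiction. ∎

Let $W_{>z}$ be the weight of the mixed members that have a component greater than $z$. Let $D_{>z}=\sum_{p>z}d_p$. By (R1) and (4),
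$$W-W_{>z}=O(z\log z). \tag{5}$$

**Proposition 7.** As $z\to\infty$, uniformly over all $n$ and all $A$-compressed systems,
$$W_{>z}\le\tfrac12D_{>z}+o(1)(D+1). \tag{6}$$

*Proof.* Label the copies of each $m$ counted by $W_{>z}$ as $(m,t)$, with $1\le t\le a(m)$. By (R1), (R2) and Lemma 4(b), every component $q=p^j$ of $m$ satisfies
$$t<p,\qquad t\le3Ad_pq,\qquad q\ge1/d_p. \tag{7}$$
Let $Q=P^i$ be the largest component of $m$, and $r$ the second largest. Let $x>z$ be the power of $2$ with $x/2<Q\le x$. Put
$$\lambda=(\log x)^5,\qquad y=\exp\big((\log x)^{1/7}\big).$$
Assign each copy to the first of the following classes that applies.

**Class 1: some component $q=p^j$ has $d_pq\ge\lambda t$.** Fix $x$. For given $p$ and $t$, the reciprocals of the possible $q$ sum to at most $2d_p/(\lambda t)$. The reciprocals of the possible $m/q$ sum to $O(\log x)$. Summing over $p$ and over $t\le x$ gives weight
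$$O(D\log^2x/\lambda)=O(D/\log^3x).$$

**Class 2: $r\ge\lambda^3t$.** Fix $x$ and a power of two $\tau\le x$. Consider the copies with $\tau/2<t\le\tau$.

By (7), every prime dividing one of them has $d_p\ge\tau/(6Ax)$. There are at most $6AxD/\tau$ such primes. So the least common multiple $L$ of these copies satisfies
$$\log L\le(6AxD/\tau)\log x .$$
These copies are not in Class 1. Hence (3) gives $\delta_P\le4\lambda\tau/x$, and $\delta_p\le2/\lambda^2$ for the prime $p\mid r$. Thus $\prod_{p\mid m}\delta_p\le8\tau/(\lambda x)$.

By Lemma 5(a), their weight is at most $48AD\log x/\lambda$. Summing over $\tau$ gives $O(D/\log^3x)$.

Summed over the powers of two $x>z$, Classes 1 and 2 together weigh $o(1)D$.

**Class 3: $t\ge y$.** All components of $m/Q$ lie in $(t,\lambda^3t)$. By Mertens' estimate, the reciprocals of the prime powers in this interval sum to $O(\log\lambda/\log y)=o(1)$. So for fixed $Q$ and $t$, the reciprocals of the possible cofactors $m/Q>1$ sum to $o(1)$.

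By (7), the copies with a given $P$ weigh at most
$$o(1)\sum_{Q=P^i\ge1/d_P}\frac{\min(P-1,\,3Ad_PQ)}{Q}\le o(1)\,(3A+1)\,d_P .$$
Here the first summand is at most $3Ad_P$, and the others total at most $d_P$. Hence Class 3 weighs $o(1)D$.

**Class 4: the remaining copies.** For large $z$, these satisfy
$$d_P<\lambda y/Q\le Q^{-3/4},\qquad r<\lambda^3y\le\exp\big((\log(1/d_P))^{1/6}\big).$$
By Lemma 6, those with a given $P$ weigh at most $(\frac12+o(1))d_P$.

If such a $P$ is at most $z$, then $Q>z$ is a proper prime power. The sum of $Q^{-3/4}$ over proper prime powers converges, so these $P$ contribute $o(1)$ in total. The primes $P>z$ contribute at most $(\frac12+o(1))D_{>z}$.

Adding the four classes proves (6). ∎

**Corollary 8.** Every non-covering system has weight at most $\mathsf k^*(n)+C_0$, where $C_0$ is an absolute constant.

*Proof.* By Lemma 4(a), we may assume that the system is $1$-compressed. For a suitable fixed $z$, (5) and (6) give $W\le\frac34D+O(1)$. Now use (2). ∎

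Together with Lemma 1 and (1), this **proves Theorem B**. It also lets us remove the compression hypothesis from Proposition 7.

**Proposition 9.** Estimate (6) holds uniformly over all reduced systems.

*Proof.* Fix $A\ge2$. Choose a maximal collection of disjoint families that can each be compressed with gain at least $A$. Let $v$ be their total weight.

Compressing all of them gives a non-covering system of weight at least $\mathsf k^*(n)-D+(A-1)v$. By Corollary 8,
$$v\le(D+C_0)/(A-1).$$
Now delete these families instead. The stock is unchanged, no deficit decreases, and the deficits grow by at most $v$ in total. By maximality, the remaining system is $A$-compressed. So Proposition 7 gives
$$W_{>z}\le v+\tfrac12(D_{>z}+v)+o_A(1)(D+v+1).$$
Take $A$ large, and then $z$ large. ∎

## 4. Proof of Theorem A

We apply the notation above to a zero-sum free sequence through its system of orders. The following observation is used twice.

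**Observation.** Let $S$ be zero-sum free in $C_m$ with $\mathsf k(S)>\mathsf k(m)-1/N$. Then every $g\in C_m$ with $Ng=0$ is a (possibly empty) subsum of $S$.

Indeed, otherwise we could append $-g$ and exceed $\mathsf k(m)$.

**Lemma 10.** Let $S$ be zero-sum free in $C_n$.

(a) If (R1) fails, there is a shorter zero-sum free sequence with the same sum and no smaller cross number.

(b) If (R1) holds and a term $g$ violates (R2), there is a zero-sum free sequence of cross number at least $\mathsf k(S)+1/\operatorname{ord}(g)$.

*Proof.* (a) Take $p$ terms of order $m$, where $p\mid m$. Their images in $C_m/C_{m/p}\cong C_p$ are nonzero, so some two or more of these images sum to zero. Replace those terms by their sum, whose order divides $m/p$.

(b) Let $p^j$ be a component of $\operatorname{ord}(g)$ with $d_p<p^{-j}$. Then each of the orders $p,\dots,p^j$ occurs $p-1$ times. By the Observation, the subsequence $V$ of these terms has all of $C_{p^j}$ as subsums. So no nonempty subsum of the other terms lies in $C_{p^j}$.

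Subtracting from $g$ its $p$-primary part therefore keeps the sequence zero-sum free. It divides the order of $g$ by $p^j\ge2$. ∎

For a prime $P\mid n$, write $n=n'P^e$ with $P\nmid n'$. Call a term a *$P$-term* if its order is mixed and divisible by $P$. Let $W_P$ be the weight of the $P$-terms of $S$, and let $S_0$ be the subsequence of terms in $C_{n'}$. Then
$$\mathsf k(S)=\mathsf k(S_0)+(1-P^{-e})-d_P+W_P. \tag{8}$$

**Proposition 11.** There is an absolute constant $p_0$ with the following property. Let $P\ge p_0$ be a prime dividing $n$. If $S$ is a reduced zero-sum free sequence in $C_n$ with $\mathsf k(S)\ge\mathsf k(n)-1/P$, then $W_P\le\frac23d_P$.

*Proof.* By (2), $D\le W+1$. Proposition 9 and (5) give $W\le\frac34D+O(1)$. So $D\le D_0$ for an absolute constant $D_0$.

Delete all terms whose order has a prime factor above $z$, and apply the first inequality in (1). This gives $\mathsf k(n)\ge\mathsf k(S)+D_{>z}-W_{>z}$, so $D_{>z}\le W_{>z}+1/P$. Combining this with Proposition 9,
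$$\max(D_{>z},W_{>z})\le\varepsilon(z)+2/P, \tag{9}$$
where $\varepsilon$ is an absolute function tending to $0$. In particular, $W_P\le W_{>P-1}$ tends to $0$ uniformly as $P\to\infty$.

We choose the constants in the following order.

1. Fix $z$ with $16e^{4D_0}\varepsilon(z)\le1/24$.
2. Fix $N$, a power of $\prod_{p\le z}p$, such that $\sum1/c\le1/(24z)$. This sum is over the $c\nmid N$ whose prime factors are all at most $z$.
3. Fix $p_0>z$ such that $P\ge p_0$ implies $16e^{4D_0}D_{>z}\le1/12$ and $W_P+1/P<1/N$. This is possible by (9).

Write the order of a $P$-term as $P^jc$ with $P\nmid c$. There are three kinds of $P$-terms.

*Terms for which $c$ has a prime factor above $z$.* By Lemma 5(b), these weigh at most $4d_P\cdot4D_{>z}\cdot e^{4D}\le d_P/12$.

*Other terms with $c\nmid N$.* By (R1), each such order occurs fewer than $z$ times. By (R2), the possible values of $P^{-j}$ sum to at most $2d_P$. So these terms weigh at most $z\cdot2d_P/(24z)=d_P/12$.

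*Terms with $c\mid N$.* By (8) and (1),
$$\mathsf k(S_0)\ge\mathsf k(n')-1/P-W_P>\mathsf k(n')-1/N .$$
Project the terms of this third kind, together with the terms of $P$-power order, to $C_{P^e}$. The projection is zero-sum free. Otherwise some nonempty subsum would be an element of $C_{n'}$ killed by $N$, and by the Observation $S_0$ could cancel it.

Since $\mathsf k(P^e)=1-P^{-e}$, the terms of the third kind satisfy $\sum P^{-j}\le d_P$. As $c\ge2$, they weigh at most $d_P/2$.

The three bounds add up to $\frac23d_P$. ∎

**Proof of Theorem A.** We remove the primes $P\ge p_0$ one at a time. It suffices to show, for $n=n'P^e$, that
$$\mathsf k(n)\le\mathsf k(n')+1-P^{-e}, \tag{10}$$
$$\mathsf K(n)\le\mathsf K(n')+(1-1/n')(1-P^{-e}). \tag{11}$$
Indeed, (1) gives the reverse of (10), and the product in (11) equals $\mathsf K^*(n)-\mathsf K^*(n')$. If $n'=1$, both follow from Krause's theorem. So assume $n'>1$.

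For (10), take a shortest zero-sum free sequence of cross number $\mathsf k(n)$. It is reduced by Lemma 10. Now apply Proposition 11 and (8).

For (11), take a shortest minimal zero-sum sequence $U$ of cross number $\mathsf K(n)$.

*Case 1: $U$ has no $P$-term.* By minimality, $U$ lies in $C_{n'}$ or in $C_{P^e}$. So $\mathsf k(U)\le\max(\mathsf K(n'),1)=\mathsf K(n')$.

*Case 2: $U$ has exactly one $P$-term, of order $P^jc$.* Splitting this term into its two coordinates splits $U$ into minimal zero-sum sequences in $C_{n'}$ and $C_{P^e}$. Hence
$$\mathsf k(U)\le\Big(\mathsf K(n')-\frac1c\Big)+(1-P^{-j})+\frac1{P^jc}=\mathsf K(n')+\Big(1-\frac1c\Big)(1-P^{-j}).$$
This gives (11).

*Case 3: $U$ has at least two $P$-terms.* Delete a term of largest order $m^*\ge P$, and call the result $S$. Then $S$ is zero-sum free, it contains a $P$-term, and $\mathsf k(S)\ge\mathsf k(n)-1/P$.

The sequence $S$ is also reduced. Otherwise Lemma 10(a) would shorten $U$, or Lemma 10(b) would give $\mathsf k(n)\ge\mathsf K(n)$, contradicting (1).

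We claim that $W_P+1/m^*\le d_P$.

- If $S$ has exactly one $P$-term, of order $P^jc$, the left side is at most $2/(P^jc)\le d_P$ by (R2).
- If it has more, then $1/m^*\le W_P/2$, and Proposition 11 gives the claim.

By (8) and (1),
$$\mathsf k(U)\le\mathsf k(n')+1-P^{-e}\le\mathsf K(n')-1/n'+1-P^{-e}.$$
This again gives (11). All the constants used are effective. ∎

## 5. Proof of Theorem C

Let $n>1$ be squarefree with at most 12 prime factors.

**Lemma 12.** Let $T$ be a set of at most 12 primes, and put $s=\sum_{p\in T}1/p$. Let $X$ be a nonempty set of mixed divisors of $\prod_{p\in T}p$. Then
$$\sum_{m\in X}\frac1m+\frac1{\max X}\le s .$$

*Proof.* Put $\rho=\big(\prod_{p\in T}(1+1/p)-1-s\big)/s$, so that $\sum_X1/m\le\rho s$. If $s\le3/4$, then $\rho\le(e^s-1-s)/s<1/2$, which suffices.

Suppose that $s>3/4$. As a function of one variable $y=1/p$, the ratio $\rho$ has the form
$$\frac{(\Pi-1-\Sigma)+y(\Pi-1)}{\Sigma+y},$$
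where $\Pi$ and $\Sigma$ are the product and the sum over the other primes. It is nondecreasing in $y$, because $(\Pi-1)\Sigma\ge\Pi-1-\Sigma$.

So $\rho$ is largest for the twelve primes up to $37$. For these, the product is $4.1101\ldots$ and the sum is $1.5927\ldots$. Thus $\rho<0.953$, and $(1-\rho)s>1/30$. This settles the case $\max X\ge30$.

Otherwise $X\subseteq\{6,10,14,15,21,22,26\}$, and the left side is below $0.54+1/6<3/4$. ∎

Since $n$ is squarefree, $d_p=(u_p-1)/p$. Suppose that a non-covering system satisfies (R1) and
$$a(m)<u_p\quad\text{for all mixed }m\text{ and all }p\mid m. \tag{12}$$
For each $t\ge1$, apply Lemma 12 to $T=\{p:u_p>t\}$ and the mixed $m$ with $a(m)\ge t$, if there are any. Summing over $t$ gives $W\le D$. If there is a mixed member and $m'$ is the largest one, it gives
$$W+1/m'\le D. \tag{13}$$

Any $u_p$ copies of a mixed multiple of $p$ can be compressed with gain $p/u_p\ge1$. So $1$-compressed systems satisfy (12). By Lemma 4(a) and (2), every non-covering system has weight at most $\mathsf k^*(n)$.

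Now take a shortest minimal zero-sum sequence $U$ of cross number $\mathsf K(n)$. If it has no term of mixed order, it lies in some $C_p$, and $\mathsf k(U)\le1\le\mathsf K^*(n)$. Otherwise delete a term of largest mixed order $m^*$, and call the result $S$. By Lemma 10(a), $S$ satisfies (R1). There are three cases.

- **$S$ has no mixed term.** By minimality, every term of $S$ has prime order dividing $m^*$. So $\mathsf k(U)\le\mathsf K^*(m^*)\le\mathsf K^*(n)$.
- **$S$ has a mixed term and satisfies (12).** Then (13) gives $\mathsf k(U)\le\mathsf k^*(n)$.
- **Some mixed $m$ and $p\mid m$ satisfy $u_p\le a(m)<p$.** Compressing $u_p$ copies of $m$ raises the weight by $(p-u_p)/m\ge1/m^*$ and leaves a non-covering system. So again $\mathsf k(U)\le\mathsf k^*(n)$.

This proves Theorem C. ∎
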